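\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{center}
{\LARGE \bf A Short Proof of the Rigidity of\\[4pt] Affine K\"ahler-Ricci Flat Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract:} Li and Xu proved that the only smooth strictly convex entire solutions of
$$\det D^2u=\exp\{-d\cdot Du-d_0\}$$
are quadratic polynomials. We reduce their theorem to that of J\"orgens, Calabi and Pogorelov by a single application of the maximum principle, differentiating the equation only once. The argument is the same in every dimension. It also covers solutions on a convex domain which tend to infinity at the boundary.

\vskip 6pt\noindent {\bf 2020 AMS Classification:} 53A15, 35J96, 35B53.

\noindent {\bf Key words:} Monge-Amp\`ere equation; K\"ahler-Ricci flat; maximum principle.

\section*{\S1. Introduction}

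The model for rigidity results on entire convex solutions of Monge-Amp\`ere equations is the following theorem of J\"orgens [J], Calabi [Ca] and Pogorelov [P]; see also Cheng and Yau [C-Y].

\vskip 0.1in\noindent {\bf J-C-P Theorem.} {\it If $c>0$ is a constant and $u$ is a smooth convex solution of $\det D^2u=c$ on all of $\mathbb{R}^n$, then $u$ is a quadratic polynomial.}

\vskip 0.1in
This note concerns the equation
$$\det\left(\frac{\partial^2u}{\partial\xi_i\partial\xi_j}\right)
=\exp\left\{-\sum_{i=1}^n d_i\frac{\partial u}{\partial\xi_i}-d_0\right\},\leqno(1.1)$$
with constant $d=(d_1,\dots,d_n)$ and $d_0$. We give a new proof of the following theorem of Li and Xu [L-X].

\vskip 0.1in\noindent {\bf Main Theorem.} {\it Let $u$ be a $C^\infty$ strictly convex solution of (1.1) on $\mathbb{R}^n$. Then $d=0$ and $u$ is a quadratic polynomial.}

\vskip 0.1in
The equation comes from Hessian geometry. In the variables $x=Du(\xi)$, the Legendre transform $f(x)=x\cdot\xi-u(\xi)$ satisfies
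$$\log\det D^2f=d\cdot x+d_0.\leqno(1.2)$$
The K\"ahler-Ricci tensor of the metric $\sum f_{ij}dx_idx_j$, in the sense of Cheng and Yau [C-Y-1], is $-D^2\log\det D^2f$, and (1.2) expresses its vanishing. So the theorem says that a strictly convex K\"ahler-Ricci flat graph whose gradient map is onto $\mathbb{R}^n$ is a paraboloid.

We also prove the stronger form stated in Remark 2 of [L-X].

\vskip 0.1in\noindent {\bf Main Theorem$'$.} {\it Let $u$ be a $C^\infty$ strictly convex solution of (1.1) on a convex domain $\Omega\subset\mathbb{R}^n$, and suppose that $u(\xi)\to\infty$ whenever $\xi$ tends to a point of $\partial\Omega$. Then $d=0$, $\Omega=\mathbb{R}^n$, and $u$ is a quadratic polynomial.}

\vskip 0.1in\noindent {\bf Remark 1.} The task is to show that $d=0$. As in [L-X] and [W], the J-C-P Theorem is then quoted to finish, and it is the only result we quote.

The original proof [L-X] rests on a differential inequality for a function $\Phi$, which is a constant multiple of $\sum d_id_ju_{ij}$. For $n\geq5$ it also needs several interior estimates and a rescaling argument. A shorter proof was given by Xu and Zhu [X-Z]; we have not seen its text and rely on the account in [W].

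The closest work is the recent proof of L.~Wang [W, \S2], which has two stages. The first bounds the oscillation of $d\cdot Du$ by a cut-off argument on growing sections of $u$, using an auxiliary function taken from an argument of Wu and Xu [W-X]. The second differentiates the equation twice, estimates the resulting quadratic form in the third derivatives, applies the maximum principle to $-(\sum d_id_ju_{ij})^{-\theta}-\varepsilon u$ for a small $\theta>0$, and lets $\varepsilon\to0$.

\vskip 0.1in\noindent {\bf Remark 2.} Our proof shows that the second stage, and with it the function $\Phi$, can be dropped altogether. Normalize $u$ to have its minimum $0$ at the origin, put $v=-d\cdot Du$, and consider
$$F=\int_0^{v}s^{2n}e^{-s}\,ds-\varepsilon u .$$
If $d\neq0$ and $\varepsilon>0$ is small, $F$ has a positive maximum, because the integral is bounded above. But at that point $\sum u^{ij}F_{ij}=n\varepsilon>0$. No cut-off or passage to a limit is involved.

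Applying the maximum principle to a function of $u$ and $\det D^2u$ is a standard device; see [T-W] and [L-X, \S6]. The identities (2.2) and (2.3) below and the penalty $-\varepsilon u$ all occur in [W]. Our contribution is the choice of the function of $v$. It is suggested by the case $n=1$, where $u''=e^{u'}$ and $u(0)=u'(0)=0$ give $u=\int_0^{u'}se^{-s}ds$.

\section*{\S2. Preliminaries}

Let $\Omega$ and $u$ be as in Main Theorem$'$. This includes the case $\Omega=\mathbb{R}^n$, where the boundary condition is empty. Subscripts on functions denote ordinary partial derivatives in $\xi$. The matrix $(u_{ij})$ is positive definite by convexity and (1.1), and $(u^{ij})$ is its inverse.

Translating $\xi$ and subtracting an affine function from $u$ preserve the hypotheses and change only the constant $d_0$ in (1.1). So we may take any point of $\Omega$ as the origin and assume that $u$ is {\it normalized}:
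$$u(0)=0,\qquad Du(0)=0,\qquad u\geq0.$$
Then every section $\{\xi\in\Omega\mid u(\xi)\leq C\}$ is compact. Indeed, let $m>0$ be the minimum of $u$ on a small sphere $|\xi|=r$. Convexity gives $u\geq m|\xi|/r$ for $|\xi|\geq r$, so the section is bounded. It is closed in $\mathbb{R}^n$ by the boundary condition.

For a constant vector $a\neq0$, write $\partial_a=\sum a_i\,\partial/\partial\xi_i$ and
$$v=\partial_au,\qquad w=\partial_av=\sum a_ia_ju_{ij}>0.\leqno(2.1)$$
Since $v_i=\sum u_{ik}a_k$, we have
$$\sum u^{ij}v_iv_j=w,\leqno(2.2)$$
and the formula for the derivative of a determinant gives
$$\sum u^{ij}v_{ij}=\partial_a\log\det D^2u.\leqno(2.3)$$

\section*{\S3. Estimate for $\partial_au$}

The Main Theorem uses the next proposition with $\kappa=1$. The case $\kappa=0$ is needed only in \S5.

\vskip 0.1in\noindent {\bf Proposition 3.1} {\it Let $u$ be normalized, let $a\neq0$ and $v=\partial_au$, and suppose that $\log\det D^2u=\kappa v-d_0$ for a constant $\kappa$. Put
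$$\varphi(t)=\int_0^ts^{2n}e^{-\kappa s}\,ds.$$
Then $\varphi(v)$ is not bounded above on $\Omega$.}

\vskip 0.1in\noindent {\bf Proof.} The function $\varphi$ is increasing, $\varphi(0)=0$, and
$$\varphi''(t)+\kappa\varphi'(t)=\frac{2n}{t}\,\varphi'(t)\qquad(t>0).\leqno(3.1)$$
Suppose that $\varphi(v)$ is bounded above. As $v(0)=0$ and $\partial_av>0$, there is a point where $v>0$. Fix $\varepsilon>0$ so small that
$$F=\varphi(v)-\varepsilon u$$
is positive at that point. The set $\{F\geq0\}$ lies in a compact section of $u$, so $F$ attains a positive maximum at some $p^*\in\Omega$. There $\varphi(v)>\varepsilon u\geq0$, and hence $v(p^*)>0$.

At $p^*$ the condition $\partial_aF=0$ reads
$$\varphi'(v)\,w=\varepsilon v.\leqno(3.2)$$
By (2.3) and the equation, $\sum u^{ij}v_{ij}=\kappa w$. Together with (2.2), (3.1) and (3.2), this gives at $p^*$
$$0\geq\sum u^{ij}F_{ij}
=\big(\varphi''(v)+\kappa\varphi'(v)\big)w-n\varepsilon
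=\frac{2n}{v}\,\varphi'(v)\,w-n\varepsilon=n\varepsilon,\leqno(3.3)$$
a contradiction. \quad $\Box$

\section*{\S4. Proof of Main Theorem}

Normalize $u$. If $d\neq0$, Proposition 3.1 applies with $a=-d$ and $\kappa=1$. But then
$$\varphi(v)\leq\int_0^\infty s^{2n}e^{-s}\,ds=(2n)!$$
everywhere, contrary to the proposition. Hence $d=0$. So $\det D^2u$ is a positive constant, and $u$ is a quadratic polynomial by the J-C-P Theorem. \quad $\Box$

\vskip 0.1in\noindent {\bf Remark 4.1} The same argument shows that
$$\det D^2u=\exp\{-d\cdot Du+b\cdot\xi-d_0\}$$
has no smooth convex entire solution when $d\neq0$ and $d\cdot b\leq0$. This is Theorem 1.1(ii) of [W], the case $d\cdot b<0$ being due to [W-X]. Normalization again changes only $d_0$. With $a=-d$ and $\kappa=1$, (2.3) now gives $\sum u^{ij}v_{ij}=w-d\cdot b\geq w$. Since $\varphi'\geq0$, the first equality in (3.3) becomes $\geq$, and the contradiction stands.

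\section*{\S5. Proof of Main Theorem$'$}

The proof in \S4 that $d=0$ did not use $\Omega=\mathbb{R}^n$. Thus $\det D^2u$ is a positive constant. It remains to see that the domain is the whole space. For constant determinant this is known [T-W], and we deduce it from Proposition 3.1.

The map $Du$ is a diffeomorphism of $\Omega$ onto an open set $\Omega^*$. A point $x$ belongs to $\Omega^*$ if and only if $u^x(\xi)=u(\xi)-x\cdot\xi$ has compact sections. Indeed, if $x=Du(p)$, this follows from \S2 on normalizing at $p$. Conversely, if the sections are compact, $u^x$ has a minimum point in $\Omega$, and there $Du=x$. If $z$ lies on the segment from $x$ to $y$, then $u^z$ is a convex combination of $u^x$ and $u^y$, so
$$\{u^z\leq C\}\subset\{u^x\leq C\}\cup\{u^y\leq C\}.$$
It follows that $\Omega^*$ is convex.

Now apply Proposition 3.1 with $\kappa=0$ and an arbitrary $a\neq0$. It shows that $a\cdot Du$ is not bounded above. Thus the open convex set $\Omega^*$ lies in no half-space, and $\Omega^*=\mathbb{R}^n$.

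The Legendre transform $f$ is therefore a smooth convex function on $\mathbb{R}^n$, with $\det D^2f$ constant by (1.2). By the J-C-P Theorem, $f$ is a quadratic polynomial with positive definite Hessian. Hence $\Omega=Df(\mathbb{R}^n)=\mathbb{R}^n$, and $u$ is a quadratic polynomial as well. \quad $\Box$

\end{document}
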